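\documentclass[number,preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\dmax}{\delta_{\max}}

\begin{document}
\begin{frontmatter}

\title{Programmable Vector Chromatography over Doubly Periodic Surface Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The migration of Brownian particles over an arbitrary doubly periodic two-phase surface, driven by a force or by a flow, is studied in the Fick--Jacobs approximation. Each species has a largest possible deflection $\dmax$, known in closed form. This is shown to be the only restriction on a mixture: every continuous assignment of deflection angles with $|\delta|\le\dmax$ is reproduced, to any accuracy and for all species at once, by one static pattern. The family of species may be continuous, provided that it contains no pair related by an explicit duality. When the effective driving force is the same on both phases, the best sensitivity of the angle to the partition ratio is shown to grow as $\Pe^{1/2}$, where $\Pe$ is the P\'eclet number of the unit cell, by means of an upper bound for all patterns and a matching construction. The sensitivity of stripes, in contrast, is bounded. Two species with partition ratios $10$ and $10.1$, for example, differ by less than $0.3^\circ$ on any stripe pattern, but can be sent $60^\circ$ apart.
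\end{abstract}

\end{frontmatter}

\section{Introduction}

A mixture can be fractionated continuously if its components travel in different directions. This principle, known as vector chromatography~\cite{DB}, underlies sorting by arrays of posts~\cite{Huang} and by optical landscapes~\cite{Pelton}. A device of this kind is characterized by its response curve, which gives the deflection angle in terms of the properties of a particle. The designer therefore needs to know which curves can be obtained and how steep they can be.

In partition-induced vector chromatography (PIVC), introduced by Bernate and Drazer~\cite{BD}, the deflection is caused by the unequal affinity of a particle for two kinds of surface. They obtained the migration angle in the Fick--Jacobs (FJ) approximation for landscapes that vary in one direction of the plane, with a closed formula for stripes. They later examined the role of the barrier shape and confirmed the effect experimentally~\cite{BD2}. On such landscapes the angle changes slowly with the partition ratio, so that similar species follow similar directions. Whether other geometries can improve the sensitivity, and operate at larger P\'eclet numbers, was left open in Ref.~\cite{BD}.

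Richer behavior is known in related systems. Periodic optical landscapes can be exponentially selective in particle size, because their effective amplitude depends strongly on it~\cite{Pelton}. Drift in two-dimensional potentials has been computed by series expansion~\cite{Gleeson}, and lattice potentials can send chiral partners in different directions~\cite{Speer}. Morton et al.~\cite{Morton} tiled post arrays of different orientations to steer and focus particles. Closest to the present work, Rodriguez-Gonzalez et al.~\cite{RG} showed that chains of obstacle lattices approximate prescribed displacement functions of particle size. Their model is kinematic and non-Brownian, and the displacements of successive lattices are added. Adding stages cannot overcome the limitation of PIVC, since an average of slowly varying responses also varies slowly.

In this study we determine the response curves that two-phase patterns can produce in the FJ model. The species of a mixture turn out not to constrain one another: one pattern can give each of them any angle that it could attain alone. We also find the optimal growth of the sensitivity with the P\'eclet number. Both results rest on patterns that contain a separate track for each group of species, with crossings at which a small difference between species decides which track is followed.

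The paper is arranged as follows. Section~\ref{s:theory} formulates the transport problem and derives limits that hold for every pattern. Section~\ref{s:patch} constructs patchworks of tapered stripes and shows that they reach these limits. The main results are Eqs.~(\ref{upper}), (\ref{universal}) and (\ref{cost}).

\section{Particle transport over two-phase patterns: General limits}
\label{s:theory}

Consider a dilute suspension in a slit whose bottom wall consists of two phases. Phase 2 occupies a measurable set $\Omega$, periodic with a parallelogram as unit cell. The longer side of the cell is $L$, and $\av{\cdot}$ denotes the cell average. The force or flow points along the unit vector $\be$ of the $y$ axis. As in Ref.~\cite{BD}, the effect of the pattern on the fluid flow is neglected.

In the FJ approximation the probability density is $q(x,y)e^{-V/k_BT}$, where $V=V_i(z)$ over phase $i$. Let $I_i=\int e^{-V_i/k_BT}dz$, and let $\bar u_i$ and $\bar D_i$ be the Boltzmann averages of the driven velocity and of the in-plane diffusivity. The flux integrated across the slit is $I_i(\bar u_iq\,\be-\bar D_i\nabla q)$. Division by $I_1\bar D_1$ gives
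\begin{equation}
\bJ=c\,q\,\be-g\nabla q,\qquad
(g,c)=\begin{cases}(1,\,b)&\text{on phase 1},\\(\kappa,\,\beta b)&\text{on phase 2}.\end{cases}
\label{model}
\end{equation}
Here $b=\bar u_1/\bar D_1$, $\kappa=\lambda K$ and $\beta=\Pi\kappa$. As in Ref.~\cite{BD}, $K=I_2/I_1$ is the partition ratio, $\lambda=\bar D_2/\bar D_1$ is the mobility ratio, and $\Pi=\bar u_2\bar D_1/(\bar u_1\bar D_2)$ is the ratio of effective forces. A \emph{species} is a triple $s=(\kappa,\beta,b)$ of positive numbers, and its cell P\'eclet number is $\Pe=bL$. We have $\Pi=1$ for an external force, and also for flow over the shallow, chemically identical terraces of Ref.~\cite{BD}.

The steady state is the periodic weak solution of $\nabla\cdot\bJ=0$. By standard elliptic theory it is unique up to a factor, continuous and strictly positive~\cite[Ch.~8]{GT}. The weak formulation states that
\begin{equation}
\av{\bJ\cdot\bH}=\av{\bJ}\cdot\av{\bH}
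\label{weak}
\end{equation}
for every periodic, square-integrable, curl-free field $\bH$. The mean velocity is a positive multiple of $\av{\bJ}$~\cite{BE}. The deflection $\delta_\Omega(s)$ is the angle from $\be$ to $\av{\bJ}$, so that $\tan\delta_\Omega=\av{J_x}/\av{J_y}$.

\subsection{Range of angles of a single species}

We first need the interval available to one species. Let $Q_1=\av{(1-1_\Omega)q}$ and $Q_2=\av{1_\Omega q}$, both assumed positive since otherwise $\delta_\Omega=0$. Let $\mathbf m=\av{1_\Omega\nabla q}=-\av{(1-1_\Omega)\nabla q}$. Taking $\bH=\nabla\ln q$ in Eq.~(\ref{weak}) and applying the Cauchy--Schwarz inequality on each phase, we find
\begin{equation}
b(\beta-1)m_y=\av{c\,\partial_yq}=\av{g|\nabla q|^2/q}\ge|\mathbf m|^2\left(\frac1{Q_1}+\frac{\kappa}{Q_2}\right).
\label{entropy}
\end{equation}
The mean flux is $\av{\bJ}=\av{cq}(\be-\mathbf w)$, where $\mathbf w=(\kappa-1)\mathbf m/\av{cq}$ and $\av{cq}=b(Q_1+\beta Q_2)$. Since $(Q_1+\beta Q_2)(1/Q_1+\kappa/Q_2)\ge(1+\sqrt{\kappa\beta})^2$, Eq.~(\ref{entropy}) yields
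\begin{equation}
|\mathbf w|^2\le\frac{(\kappa-1)(\beta-1)}{(1+\sqrt{\kappa\beta})^2}\,w_y=\left(1-\frac1{R_*}\right)w_y,
\qquad R_*=\left(\frac{1+\sqrt{\kappa\beta}}{\sqrt\kappa+\sqrt\beta}\right)^2 .
\end{equation}
Thus $\av{\bJ}/\av{cq}$ lies in the disc whose diameter joins $\be$ to $\be/R_*$, and
\begin{equation}
|\delta_\Omega(s)|\le\dmax(s)=\arcsin\frac{|R_*-1|}{R_*+1}.
\label{envelope}
\end{equation}
For a weak force this is the cone given by the classical Wiener bounds for composites~\cite{Milton}.

Equation~(\ref{entropy}) also gives $\av{g|\nabla q|^2/q}\le\av{c^2q/g}$, and the disc gives $\av{J_y}\ge\min(1,1/R_*)\av{cq}$. Hence
\begin{equation}
\av{q}+\av{|\nabla q|}+\av{|\bJ|}\le C\av{J_y},
\label{apriori}
\end{equation}
where $C$ is independent of the pattern and uniform on compact sets of species.

\subsection{Stripe patterns}
\label{s:stripes}

A \emph{grating} $G=(\bnu,\ell,\epsilon)$ is a set of stripes with unit normal $\bnu$, $\nu_y>0$, and period $\ell$. Phase 2 lies where the fractional part of $\zeta/\ell$ is less than $\epsilon\in[0,1]$, with $\zeta=\bnu\cdot\br$. Let $\btau$ be $\bnu$ rotated by $+90^\circ$. In this notation, the stripe formula of Ref.~\cite{BD} says that the particles move along
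\begin{equation}
\bv=\tau_y\btau+\frac{\nu_y}{R}\bnu,\qquad
\sigma(G;s)\equiv\frac{v_x}{v_y}=-\frac{(R-1)\nu_x\nu_y}{R\nu_x^2+\nu_y^2},
\label{slope}
\end{equation}
where
\begin{equation}
R=1+\frac{\Lambda E}{\ell\nu_y},\qquad
\Lambda=\frac{(\kappa-1)(\beta-1)}{\beta b},\qquad
E=\frac{(1-e^{-\alpha_1})(1-e^{-\alpha_2})}{1-e^{-\alpha_1-\alpha_2}},
\label{R}
\end{equation}
with $\alpha_1=b\ell\nu_y(1-\epsilon)$ and $\alpha_2=\Pi b\ell\nu_y\epsilon$. The mirror image $\nu_x\to-\nu_x$ reverses the slope $\sigma$, and the empty grating $\epsilon=0$ has $\sigma=0$. We need two further properties.

First, Eq.~(\ref{R}) gives, as $\ell\to0$,
\begin{equation}
R\to1+\frac{(\kappa-1)(\beta-1)\,\epsilon(1-\epsilon)}{\kappa(1-\epsilon)+\beta\epsilon},
\end{equation}
which equals $R_*$ at $\epsilon=\sqrt\kappa/(\sqrt\kappa+\sqrt\beta)$. The maximum of $|\sigma|$ over $\bnu$ at fixed $R$ is $|R-1|/(2\sqrt R)$, and for $R=R_*$ this is $\tan\dmax$. Gratings therefore give a single species a dense set of angles in $[-\dmax,\dmax]$.

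Second, suppose that two species $s$ and $s'$ have the same slope on every grating at $45^\circ$, and that $\Lambda\neq0$. Since $\sigma$ is strictly monotone in $R$, we have $\Lambda E=\Lambda'E'$ for all widths of the two stripes. Letting both widths tend to infinity gives $\Lambda=\Lambda'$. Letting one at a time do so gives $b=b'$ and $\Pi=\Pi'$. Because $\Lambda b=\kappa+1/(\Pi\kappa)-1-1/\Pi$, it follows that $s'$ is either $s$ or the \emph{dual} species
\begin{equation}
s^\dagger=(1/\beta,\,1/\kappa,\,b).
\label{dual}
\end{equation}
Any two distinct species are thus distinguished by some grating, unless they are dual or both have $\Lambda=0$. In the latter case both have $\dmax=0$.

The distinction may be very slight. Let $\Pi=1$ and consider any one-dimensional landscape of fixed shape, $g=\kappa^{u(\zeta)}$ with $0\le u\le1$. The general formula for force-driven motion~\cite{BD,BD2} expresses $R$ as an integral of $\kappa^{u(\zeta)-u(\zeta')}$ against a positive kernel independent of $\kappa$. Hence $|d\ln R/d\ln\kappa|\le1$. The angles $\theta$ and $\theta^*$ that the drive and the drift make with $\bnu$ satisfy $\tan\theta^*=R\tan\theta$, so $|d\theta^*/d\ln R|\le1/2$. At every P\'eclet number, therefore,
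\begin{equation}
|\delta(\kappa_2)-\delta(\kappa_1)|\le\tfrac12|\ln(\kappa_2/\kappa_1)|\qquad\text{(one-dimensional landscapes).}
\label{oneD}
\end{equation}

\subsection{Sensitivity to the partition ratio}
\label{s:upper}

We now obtain the counterpart of Eq.~(\ref{oneD}) for arbitrary two-phase patterns. Let $\Pi=1$ and measure lengths in units of $1/b$. Then $\bJ=g(q\be-\nabla q)$, $\Pe=L$ and $R_*=(1+\kappa)^2/(4\kappa)$. Normalize $q$ so that $\av{J_y}=1$. The disc gives the first relation below, Eq.~(\ref{weak}) with $\bH=\be-\nabla\ln q$ gives the second, and the third follows by the Cauchy--Schwarz inequality:
\begin{equation}
\av{gq}\le R_*,\qquad\av{|\bJ|^2/(gq)}=1,\qquad\av{|\bJ|}\le\sqrt{R_*}.
\label{three}
\end{equation}

The key step is a driven version of the Keller--Dykhne duality~\cite{Keller,Dykhne}. Let $\bJ^\dagger=-g^{-1}(q^\dagger\be+\nabla q^\dagger)$ be the steady flux of the species $1/\kappa$ under the reversed drive, with $\av{J^\dagger_y}=-1$. This species has the same $R_*$. Define a stream function by $\nabla\psi=(J^\dagger_y,-J^\dagger_x)/|\av{\bJ^\dagger}|$. Then $\psi=\bn\cdot\br+\chi$, with $\bn$ a unit vector and $\chi$ periodic, and Eq.~(\ref{three}) gives $\av{|\nabla\psi|}\le\sqrt{R_*}$. Since $g\nabla\psi$ is a constant multiple of $(q^\dagger+\partial_yq^\dagger,\,-\partial_xq^\dagger)$, the function $\psi$ is a weak solution of $\nabla\cdot(g\nabla\psi)+g\,\partial_y\psi=0$. In particular,
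\begin{equation}
\av{g\,(h\be-\nabla h)\cdot\nabla\psi}=0\qquad\text{for every periodic }h\in H^1.
\label{adjoint}
\end{equation}
The choice $h=q$ shows that $\bn\cdot\av{\bJ}=0$, so $\bn$ is normal to the drift.

By Fubini's theorem there is a line parallel to each side of the cell on which the variation of $\psi$ over one period is at most $L\sqrt{R_*}$. These two lines and their translates bound a cell, on whose boundary the oscillation of $\psi$ is at most $2L\sqrt{R_*}$. The maximum principle~\cite[Ch.~8]{GT} extends this bound to the interior. The oscillation of $\bn\cdot\br$ over the cell is at most $2L$, and $R_*\ge1$. With a suitable additive constant we therefore have
\begin{equation}
|\chi|\le2L\sqrt{R_*}.
\label{chi}
\end{equation}

Consider a second species $\tilde\kappa$ on the same pattern, with its quantities marked by tildes and normalized in the same way. Put $\vartheta=|\tilde\kappa-\kappa|/(\tilde\kappa+\kappa)$ and $\mathcal D=\av{\tilde g\tilde q|\nabla\psi|^2}$. We can write $2\tilde\kappa g/(\tilde\kappa+\kappa)=(1+a)\tilde g$, where $|a|=\vartheta$ on both phases. Equation~(\ref{adjoint}) with $h=\tilde q$ then gives $\bn\cdot\av{\tilde\bJ}=-\av{a\tilde\bJ\cdot\nabla\psi}$. Using Eq.~(\ref{three}) and $|\av{\tilde\bJ}|\ge1$, we obtain
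\begin{equation}
|\sin(\tilde\delta-\delta)|\le\vartheta\sqrt{\mathcal D}.
\label{fri}
\end{equation}
At $\tilde\kappa=\kappa$, $\mathcal D$ is proportional to the transverse dispersivity, so this step is analogous to the fluctuation--response inequality of Dechant and Sasa~\cite{DS}.

To bound $\mathcal D$, take $h=\tilde q\chi$ in Eq.~(\ref{adjoint}). Since $\av{\chi\tilde\bJ\cdot\nabla\chi}=0$ by Eq.~(\ref{weak}),
\begin{equation}
\av{(1+a)\tilde g\tilde q\,(\nabla\psi-\bn)\cdot\nabla\psi}=\av{\chi\tilde\bJ\cdot\bn}+\av{a\chi\tilde\bJ\cdot\nabla\psi}.
\end{equation}
Equations~(\ref{three}) and (\ref{chi}) turn this into
\begin{equation}
(1-\vartheta)\mathcal D\le(1+\vartheta)\sqrt{\tilde R_*\mathcal D}+2L\sqrt{R_*\tilde R_*}+2\vartheta L\sqrt{R_*\mathcal D}.
\end{equation}
As $\tilde\kappa\to\kappa$, the upper limit $\mathcal D_0$ of $\mathcal D$ is thus finite and satisfies $\mathcal D_0\le\sqrt{R_*\mathcal D_0}+2LR_*$. It follows that $\mathcal D_0\le R_*(1+4L)$. Moreover $\vartheta/|\ln(\tilde\kappa/\kappa)|\to1/2$ and $\sqrt{R_*}=\cosh(\frac12\ln\kappa)$. By Eq.~(\ref{fri}), all Dini derivatives of $\delta$ with respect to $\ln\kappa$ are bounded in modulus by $\frac12\cosh(\frac12\ln\kappa)\sqrt{1+4L}$. Integration gives our first main result.

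\medskip\noindent\emph{For $\Pi=1$, every periodic two-phase pattern satisfies}
\begin{equation}
|\delta_\Omega(\kappa_2)-\delta_\Omega(\kappa_1)|\le\sqrt{1+4\Pe}\;\left|\sinh\left(\tfrac12\ln\kappa_2\right)-\sinh\left(\tfrac12\ln\kappa_1\right)\right|.
\label{upper}
\end{equation}

\section{Vector chromatography in microfluidic devices: Patchwork patterns}
\label{s:patch}

We now return to general $\Pi$ and construct patterns that reach the limits (\ref{envelope}) and (\ref{upper}). The cell is a square of side $L$ aligned with $\be$, and $\bX=(X,Y)=\br/L$. The species belong to a compact set $S$, and $M\ge\max_S\tan\dmax$ is a fixed number. By Eq.~(\ref{envelope}), every grating has $|\sigma|\le M$ on $S$.

\subsection{Tapered gratings}

A \emph{patch} is a grating whose fraction $\epsilon(\bX)$ is a Lipschitz function with compact support. A \emph{layout} consists of finitely many patches and all their integer translates, with pairwise disjoint supports. For each $L$ it defines a periodic pattern. In a patch, $\br$ belongs to phase 2 when the fractional part of $\bnu\cdot\br/\ell$ is less than $\epsilon(\br/L)$. These stripes are repeated with period $L$ in $x$ and $y$, and the remaining surface is phase 1. Equation~(\ref{slope}), evaluated with the local grating, defines fields $\bv(\bX;s)$ and $\sigma(\bX;s)$, with $\bv=\be$ outside the patches.

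To relate $\bv$ to the exact flux we use oscillating test functions, a standard device of homogenization theory~\cite{BLP,MT}. For a uniform grating, let $W(\zeta)$ be the $\ell$-periodic solution of
\begin{equation}
W'=\nu_y\,c\,(1-W/g).
\label{W}
\end{equation}
It lies between $1$ and $\kappa$. It changes by $(\kappa-1)E$ across phase 2 and by the opposite amount across phase 1. Averaging $W/g=1-W'/(\nu_yc)$ shows that the mean of $W/g$ is the number $R$ of Eq.~(\ref{R}), which is therefore bounded away from zero. With $\bar g=1+(\kappa-1)\epsilon$, the functions
\begin{equation}
N=\int_0^\zeta\left(\frac{W}{Rg}-1\right)d\zeta',\qquad A=\int_0^\zeta(g-\bar g)\,d\zeta'
\end{equation}
are $\ell$-periodic. A change $d\epsilon$ alters $g$ and $c$ only on a length $\ell\,d\epsilon$ per period. Hence $W$, $R$, $N$ and $A$ are bounded and Lipschitz in $(\zeta,\epsilon)$, uniformly on $S$. At $\epsilon=0$ we have $W=R=1$ and $N=A=0$.

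Let $0<\rho<1/2$, and suppose that $|\nabla_{\bX}\epsilon|\le1/\rho$ and $L>\ell/\rho$ in every patch. The stripe boundaries then have zero area. Let $\bxi(\bX)$ be a smooth, periodic, curl-free field with
\begin{equation}
|\bxi|\le C_1/\rho,\qquad|\nabla_{\bX}\bxi|\le C_1/\rho^2,
\label{xibounds}
\end{equation}
and write $\xi_\nu=\bxi\cdot\bnu$, $\xi_\tau=\bxi\cdot\btau$ and $\mathcal E=1/(\rho^2L)$. In this and the next subsection, constants depend only on $S$, $M$, $C_1$ and the orientations and periods of the patches.

In each patch evaluate $W$, $R$, $N$, $A$ and $\bar g$ at $\zeta=\bnu\cdot\br$ and $\epsilon=\epsilon(\br/L)$, and set
\begin{equation}
\bH=\bxi+\nabla(\xi_\nu N),\qquad
\bH_0=\xi_\tau\btau+\xi_\nu\frac{W}{Rg}\bnu,\qquad
\mathbf B=\bar g\,\xi_\tau\btau+\xi_\nu\frac WR\bnu .
\end{equation}
Outside the patches set all three fields equal to $\bxi$. The field $\bH$ is periodic and curl-free with mean $\av{\bxi}$, and $\mathbf B$ is periodic and Lipschitz. Derivatives that act on $\bxi$ or $\epsilon$ contribute $O(\mathcal E)$. Therefore, almost everywhere,
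\begin{align}
\bH&=\bH_0+O(\mathcal E),\\
g\bH_0&=\mathbf B+\nabla^\perp(\xi_\tau A)+O(\mathcal E),\label{gH}\\
\nabla\cdot\mathbf B&=\xi_\nu W'/R+O(\mathcal E),
\end{align}
where $\nabla^\perp$ is the gradient rotated by $+90^\circ$. By Eq.~(\ref{W}),
\begin{equation}
c\,\be\cdot\bH_0+\nabla\cdot\mathbf B=c\,\bxi\cdot\bv+O(\mathcal E).
\end{equation}

Now insert $\bH$ in Eq.~(\ref{weak}) and use $\av{\bJ\cdot\bH_0}=\av{cq\,\be\cdot\bH_0}-\av{\nabla q\cdot g\bH_0}$. The rotated gradient in Eq.~(\ref{gH}) is orthogonal in the mean to $\nabla q$, and $-\av{\nabla q\cdot\mathbf B}=\av{q\nabla\cdot\mathbf B}$. Each error term is multiplied by $q$, $\nabla q$ or $\bJ$, and is controlled by Eq.~(\ref{apriori}). We arrive at
\begin{equation}
\left|\av{\bxi}\cdot\av{\bJ}-\av{cq\,\bxi\cdot\bv}\right|\le\frac{C}{\rho^2L}\av{J_y}.
\label{homog}
\end{equation}
For a uniform grating and constant $\bxi$ there are no error terms, and the same calculation recovers Eq.~(\ref{slope}).

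\subsection{Guiding a species along a rail}

In the plane, a trajectory cannot go around a periodic curve that it is unable to cross. This is the principle behind Poincar\'e's rotation number~\cite{KH}, and Eq.~(\ref{homog}) extends it to Brownian particles.

Let $X=\Gamma(Y)$ be a Lipschitz graph with $|\Gamma'|\le M$ and $\Gamma(Y+n)=\Gamma(Y)+n\mu$, where $n\ge1$ and $n\mu$ are integers. We call it a \emph{rail} for $s$, of slope $\mu$ and sign $\varsigma=\pm1$, if for almost every $Y$
\begin{equation}
\varsigma\,[\sigma(\bX';s)-\Gamma'(Y)]\ge0\qquad\text{whenever }|\bX'-(\Gamma(Y),Y)|<\rho.
\label{rail}
\end{equation}
Fix a smooth non-negative function of unit integral supported inside the unit disc. Let $\omega$ be its rescaling to radius $\rho$, again of unit integral, repeated periodically. Define
\begin{equation}
\bxi(\bX)=\frac1n\int_0^n\omega\big(\bX-(\Gamma(Y'),Y')\big)\,\big(1,-\Gamma'(Y')\big)\,dY'.
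\end{equation}
The curl of the integrand is a total derivative in $Y'$ of an $n$-periodic function, so $\bxi$ is curl-free. Its mean is $(1,-\mu)$. Only a fraction $2\rho$ of the range of $Y'$ can contribute at a given $\bX$, so Eq.~(\ref{xibounds}) holds with $C_1$ depending only on $M$. Finally, Eq.~(\ref{rail}) and $v_y>0$ give $\varsigma\,\bxi\cdot\bv\ge0$ everywhere. Equation~(\ref{homog}) now yields
\begin{equation}
\varsigma\,[\tan\delta_\Omega(s)-\mu]\ge-\frac{C}{\rho^2L}.
\label{railbound}
\end{equation}
After enlarging $C$, this also holds when $L\le\ell/\rho$ for some patch, since its left side is at least $-2M$.

A rail thus bounds the migration angle whatever the layout does elsewhere. In particular, rails built for other species cannot spoil the bound.

\subsection{Crossing of rails}
\label{s:cross}

Rails of different slopes must intersect. We show that only a local compatibility condition is needed at the intersections. Suppose that we are given two or more distinct rational slopes $\mu_j$, finite in number and with $|\mu_j|\le M-1$, together with signs $\varsigma_j$ and sets of species $S_j\subset S$. Assume that the following hold for some $\eta,\gamma\in(0,1]$.

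\begin{itemize}
\item[(i)] For each $j$ there is a grating $G_j$ with $\varsigma_j[\sigma(G_j;s)-\mu_j]\ge\eta$ on $S_j$.
\item[(ii)] For each pair with $\mu_j>\mu_k$ there are a grating $G_{jk}$ and numbers $t_j,t_k\in[-M,M]$, depending on the pair, such that $t_j-t_k\ge\gamma$ and $\varsigma_i[\sigma(G_{jk};s)-t_i]\ge0$ on $S_i$ for $i=j,k$.
\end{itemize}

Draw the lines $X=a_j+\mu_jY$ and all their integer translates. The slopes are rational, so there are finitely many crossings per cell, and the $a_j$ can be chosen one after another so that no three lines meet. Let $2d$ be the least difference in height between two crossings on one line. Fix a small $h>0$. The constants in $O(h)$ below, and the choice of $h$, depend only on the lines, $\eta$ and $M$.

Bend each line of type $j$ as follows. At a crossing of height $Y_0$, replace the part $|Y-Y_0|\le h$ by the segment through the crossing whose slope is the number $t_j$ of that pair. The two segments through a crossing form a \emph{cross}. Attach to each end of the segment a \emph{connector} of slope $-\varsigma_jM$ and height $h^2\gamma$. Close the remaining gaps with straight \emph{links}. The bent line is a periodic graph of mean slope $\mu_j$ within $O(h)$ of the original, and its links have slope $\mu_j+O(h)$. For small $h$ these slopes are within $\eta$ of $\mu_j$, and the graph is $M$-Lipschitz.

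Call the links and crosses \emph{pieces}, and take two points in distinct pieces. There are three cases.

If the points lie on the same bent line, a connector separates them, and their heights differ by at least $h^2\gamma$.

If they lie on bent lines of the same type, the horizontal gap between these lines is at least a positive constant minus $O(h)$.

Otherwise the original lines cross once, at a height $Y_0$, and we may take $\mu_j>\mu_k$. At least one of the points has $|Y-Y_0|>h$, since they are not in the same cross. The horizontal gap is at least $h\gamma$ at $|Y-Y_0|=h$. The connectors reduce it by at most $2Mh^2\gamma\le h\gamma/2$. It then increases up to $|Y-Y_0|=d$, because the slopes of the links differ by $\mu_j-\mu_k+O(h)>0$. Beyond that it is at least $(\mu_j-\mu_k)d-O(h)$. The gap is therefore at least $h\gamma/2$ wherever $|Y-Y_0|\ge h$.

The distance between points on two $M$-Lipschitz graphs is at least $1/(1+M)$ times the horizontal gap at the height of either point. Hence distinct pieces are at least $5\rho$ apart, where $\rho=c_0\gamma<1/2$ and $c_0>0$ depends only on the $\mu_j$, $\eta$ and $M$.

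Cover each link of type $j$ with $G_j$, and each cross with its $G_{jk}$. Taper the fraction $\epsilon$ linearly in the distance to the piece, from its full value at distance $\rho$ to zero at distance $2\rho$. This is a layout with $|\nabla_{\bX}\epsilon|\le1/\rho$. Condition~(\ref{rail}) holds on the links by (i) and on the crosses by (ii). On the connectors it holds because $|\sigma|\le M$ everywhere. Each bent line of type $j$ is therefore a rail for all of $S_j$, and Eq.~(\ref{railbound}) gives, on one and the same pattern,
\begin{equation}
\varsigma_j[\tan\delta_\Omega(s)-\mu_j]\ge-\frac{C}{\gamma^2L}\qquad\text{for all }j\text{ and all }s\in S_j.
\label{allrails}
\end{equation}
The constant depends only on $S$, $M$, $\eta$, the $\mu_j$, and the orientations and periods of the gratings.

\subsection{Prescribing the migration angles of a mixture}

Assume now that $S$ contains no two distinct species that are dual in the sense of Eq.~(\ref{dual}). This holds, for instance, if $\kappa\beta\ge1$ throughout $S$. Let $f$ be continuous on $S$ with $|f|\le\dmax$, put $\hat\sigma=\tan f$, and fix $\eta\in(0,1]$. We verify (i) and (ii) by a covering argument modeled on the proof of the Stone--Weierstrass theorem~\cite{Stone}.

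The set
\begin{equation}
\mathcal P=\{(s,s')\in S\times S:\ \hat\sigma(s)-\hat\sigma(s')\ge2\eta\}
\end{equation}
is compact. The members of a pair in $\mathcal P$ are distinct and do not both have $\dmax=0$. By Section~\ref{s:stripes}, some grating distinguishes them, and either it or its mirror image has $\sigma(G;s)>\sigma(G;s')$. This is an open condition on the pair. By the Lebesgue number lemma there is $d_0>0$ with the following property: if $S',S''\subset S$ have diameter less than $d_0$ and $S'\times S''\subset\mathcal P$, then a single grating satisfies this inequality on all of $S'\times S''$.

For each $s_0\in S$, Section~\ref{s:stripes} provides a grating $G$ with $|\sigma(G;s_0)-\hat\sigma(s_0)|<\eta$. Choose a compact neighborhood of $s_0$ in $S$, of diameter less than $d_0$, on which both $\sigma(G;s)$ and $\hat\sigma(s)$ differ from $\hat\sigma(s_0)$ by less than $\eta$. Finitely many of these neighborhoods cover $S$. Give each of them two indices $j$, one of each sign, with $S_j$ equal to the neighborhood and $G_j=G$. Choose distinct rational slopes such that $2\eta<\varsigma_j[\hat\sigma(s_0)-\mu_j]<3\eta$, and take $M\ge1+\max_j|\mu_j|$. Then (i) holds, and
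\begin{equation}
\eta<\varsigma_j[\hat\sigma(s)-\mu_j]<4\eta\qquad\text{on }S_j.
\label{margin}
\end{equation}

To verify (ii), let $\mu_j>\mu_k$. If $\varsigma_j=-1$, take the empty grating with $t_j=1$ and $t_k=0$. If $\varsigma_k=+1$, take the empty grating with $t_j=0$ and $t_k=-1$. In the remaining case, $\varsigma_j=+1$ and $\varsigma_k=-1$, Eq.~(\ref{margin}) gives $S_j\times S_k\subset\mathcal P$. There is then a grating $G_{jk}$ for which
\begin{equation}
t_j\equiv\min_{S_j}\sigma(G_{jk};\cdot)>\max_{S_k}\sigma(G_{jk};\cdot)\equiv t_k .
\end{equation}
There are finitely many pairs, so (ii) holds for some $\gamma>0$.

For large $L$ the right side of Eq.~(\ref{allrails}) exceeds $-\eta$. Every species has a rail of each sign, so Eq.~(\ref{margin}) gives $|\tan\delta_\Omega-\hat\sigma|\le5\eta$ on $S$. Since $\eta$ is arbitrary, and Eq.~(\ref{envelope}) supplies the converse, we obtain the central result.

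\medskip\noindent\emph{Let $S$ be a compact set of species, no two distinct members of which are dual, and let $f$ be continuous on $S$. Then}
\begin{equation}
\inf_\Omega\ \sup_{s\in S}|\delta_\Omega(s)-f(s)|=0
\quad\Longleftrightarrow\quad|f|\le\dmax\ \text{ on }S,
\label{universal}
\end{equation}
\emph{where $\Omega$ ranges over all doubly periodic two-phase patterns.}\medskip

For a finite mixture, the closure of the set of jointly attainable angles is thus the whole box $\prod_i[-\dmax(s_i),\dmax(s_i)]$. The supremum of the angle between two distinct, non-dual species is $\dmax(s_1)+\dmax(s_2)$, however similar they are. For a polydisperse sample one may prescribe a sharp cut, or deflect a narrow band to one side and the rest to the other. Since $b$ is proportional to the driving speed, a target independent of $b$ gives a response that is as nearly constant as desired over any compact range of positive speeds.

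Fine stripes were needed only to approach $\dmax$. Suppose that the stripe period $\ell$ is prescribed, and let $\delta_\ell(s)$ be the supremum of the deflections given by gratings of that period. These gratings attain all smaller angles, by continuity in $\epsilon$. They also distinguish the same pairs as before, because $R$ is analytic in $\ell\nu_y>0$. The same proof therefore approximates every continuous $f$ with $|f|\le\delta_\ell$ using that period alone.

\subsection{Separation of nearly identical species}

It remains to find how large the cell must be. As in Section~\ref{s:upper}, let $\Pi=1$ and $b=1$, so that $\Pe=L$. Fix $\kappa_0\neq1$ and $0<\alpha<\dmax(\kappa_0)$. We wish to deflect a species $\kappa_2$ by at least $\alpha$ to one side and a nearby species $\kappa_1$ by at least $\alpha$ to the other.

Choose a grating $G$, a rational $\mu>\tan\alpha$ and $\eta\in(0,1]$ such that $\sigma(G;\kappa)\ge\mu+\eta$ on a closed interval $U$ around $\kappa_0$ that excludes $1$. For distinct $\kappa_1,\kappa_2\in U$, assign to $\kappa_2$ the slope $\mu$, the sign $+1$ and the grating $G$. Assign to $\kappa_1$ the slope $-\mu$, the sign $-1$ and the mirror image of $G$. Condition (i) holds.

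For the crosses use the $45^\circ$ grating with $\ell=1$ and $\epsilon=1/2$, or its mirror image. By Eqs.~(\ref{slope}) and (\ref{R}), its slope is $\pm(R-1)/(R+1)$, where $R-1$ is a fixed positive multiple of $(\kappa-1)^2/\kappa$. The derivative of this slope does not vanish on $U$. With the appropriate sign, and with the two slopes as the numbers $t_j$ and $t_k$, condition (ii) holds for $\gamma=c_1|\ln(\kappa_2/\kappa_1)|$, where $c_1>0$ is fixed. The constant in Eq.~(\ref{allrails}) does not depend on $\kappa_1$ or $\kappa_2$. The required deflections are therefore obtained as soon as $\Pe\ge C_2/\ln^2(\kappa_2/\kappa_1)$, with $C_2$ depending only on $\kappa_0$ and $\alpha$. Combining this with Eq.~(\ref{upper}) gives the last main result.

\medskip\noindent\emph{Let $\Pi=1$, and let $\Pe_{\min}$ be the infimum of the cell P\'eclet number over all two-phase patterns with $\delta_\Omega(\kappa_2)\ge\alpha$ and $\delta_\Omega(\kappa_1)\le-\alpha$. As $\kappa_1,\kappa_2\to\kappa_0$,}
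\begin{equation}
\frac{16\kappa_0\,\alpha^2}{(1+\kappa_0)^2}-o(1)\ \le\ \Pe_{\min}\,\ln^2(\kappa_2/\kappa_1)\ \le\ C_2 .
\label{cost}
\end{equation}

To express this as a sensitivity, fix a compact interval of $\kappa$ of positive length, and consider the Lipschitz constant of $\delta_\Omega$ on it as a function of $\ln\kappa$. Equation~(\ref{upper}) bounds this constant by a multiple of $\Pe^{1/2}$ for $\Pe\ge1$. The construction, applied with $\kappa_0$ inside the interval and $\ln^2(\kappa_2/\kappa_1)=C_2/\Pe$, gives at least $2\alpha(\Pe/C_2)^{1/2}$ for large $\Pe$. The optimal sensitivity is thus of order $\Pe^{1/2}$, whereas Eq.~(\ref{oneD}) limits one-dimensional landscapes to $1/2$. The stripe periods in the construction stay fixed as $\Pe$ grows.

As an illustration, take $\kappa_1=10$ and $\kappa_2=10.1$. By Eq.~(\ref{oneD}), no stripe pattern separates them by more than $0.29^\circ$. Their limits $\dmax$ are $30.2^\circ$ and $30.4^\circ$, so by Eq.~(\ref{universal}) some patchwork separates them by more than $60^\circ$. By Eq.~(\ref{upper}), any pattern that does so has $\Pe>3\times10^3$.

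\section{Conclusions}

We characterized the continuous response curves that PIVC can approximate in the FJ model, for both force-driven and flow-driven particles. Each species is confined to an explicit interval of angles, and within these intervals the species can be steered independently by one static pattern. For $\Pi=1$ we showed that the optimal sensitivity grows as $\Pe^{1/2}$. Equivalently, the cell P\'eclet number needed to split two similar species by a fixed angle grows as the inverse square of the relative difference of their partition ratios. This answers, within the model, the question on pattern geometry raised by Bernate and Drazer~\cite{BD}.

The results concern the long-time migration angle, so a device must span many cells. The FJ model treats the phase boundaries as sharp on the scale of the pattern, which idealizes the tips of the tapered stripes. Large deflections at high speed still call for fine stripes, and the particle size will limit how fine they can be. The constant $C_2$ has not been optimized, and Eq.~(\ref{upper}) has been proved only for $\Pi=1$. Finally, for $\Pi=1$ the relation $\bn\cdot\av{\bJ}=0$ of Section~\ref{s:upper} shows that a pattern with a center of symmetry gives the dual species $\kappa$ and $1/\kappa$ the same angle at every P\'eclet number. Whether asymmetric patterns can separate every dual pair remains open.

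\end{document}
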